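\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Exact cancellation of three-body recombination\\[6pt]
in Fermi mixtures with finite-range forces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We study two identical fermions of mass $M$ and a third particle of mass $m$. Unlike particles interact through a bounded radial potential of finite range, with a single weakly bound state and a large scattering length $a$. First, we derive from the Schr\"odinger equation Petrov's $a^6$ law for the threshold recombination coefficient, with its explicit constant. For $M/m<12.31$, no assumption on the three-body spectrum is required. Second, we show that near each member of an open and dense set of resonant potentials, every potential with a bound state has a mass ratio, close to $8.62$, at which this coefficient is exactly zero. The loss-free mass ratio of the zero-range model is therefore displaced, but not destroyed, by the range of the forces.\\

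\noindent\textbf{Key words.} Three-body problem, recombination, Fermi mixtures, Faddeev equation, Mellin transform, asymptotic analysis.

\section{Introduction}

When three slow atoms collide, two of them may form a molecule while the third one carries off the binding energy. This process, called \textit{three-body recombination}, limits the lifetime of cold gases. We consider it for two identical fermions of mass $M$ and a third particle of mass $m$. The Pauli principle makes the rate proportional to the kinetic energy of the fermions \cite{EGS}, and we denote by $K$ the coefficient in this threshold law (see (\ref{defK})). Petrov \cite{Petrov} computed $K$ after replacing the potential by a boundary condition which involves only the scattering length $a>0$. In our units, his result reads
\begin{equation}\label{Petrov}
K=C(\sigma)\,a^6,\qquad C(\sigma):=\frac{512\pi^2}{3}\,\sigma^2(1-\sigma^2)^{3/2}\,\Lambda_\sigma(0)\,\Lambda_\sigma(1)^2,\qquad \sigma:=\frac{M}{M+m},
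\end{equation}
where $\Lambda_\sigma$ is the elementary function (\ref{defLambda}). The factor $\Lambda_\sigma(1)$ vanishes for $M/m\approx8.62$, so the model predicts no recombination at that ratio. Kartavtsev and Malykh \cite{KM} recovered this zero numerically within the same model. It is of practical interest because the chromium--lithium mixture has $M/m\approx8.8$ \cite{Zaccanti}.

Two questions arise for a true potential. Is (\ref{Petrov}) the correct asymptotic behaviour as $a\to+\infty$? And is there still a mass ratio where $K=0$, or only a small positive minimum? For the first question, \cite{Petrov} gives an order of magnitude argument to discard the region where the three particles are close together. This region cannot always be ignored. Above the same ratio $8.62$, three-body resonances can modify the zero-range theory \cite{NST}, and the zero-range Hamiltonian has many self-adjoint realisations \cite{CDFMT}. For the second question, $K$ is proportional to the squared modulus of a complex amplitude, while the mass ratio is a single real parameter. An asymptotic formula cannot decide it. The mathematical works on this system that we know of concern the construction and the spectrum of zero-range Hamiltonians \cite{CDFMT,BMO} or, for potentials, the Efimov effect \cite{BT}. To our knowledge, neither question has been answered rigorously.

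We work with potentials which have one bound state, and we prove $K=(C(\sigma)+o(1))\,a^6$ when the coupling constant decreases to its critical value. This holds for every such potential if $M/m<12.31$, and up to the Efimov ratio $13.6$ in the absence of three-body resonance. The analysis is based on the Faddeev equation \cite{Faddeev}, which at small momenta becomes a Mellin convolution, as in the theory of the Efimov effect \cite{Sobolev,BT}. Possible resonances are controlled by an exact orthogonality relation between solutions associated with different coupling constants.

We then answer the second question, for generic potentials. Time reversal ties the phase of the recombination amplitude to that of elastic atom--molecule scattering, which is a form of Watson's theorem \cite{Watson}. We show that the elastic phase has a continuous limit. The amplitude therefore cannot go around the origin and must pass through it. This way of turning an asymptotic zero into an exact one is the one used by Chesnel and Pagneux \cite[Theorem 2.1]{CP} for the transmission coefficient of a waveguide.

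Section \ref{SecLaw} is devoted to the asymptotic law and Section \ref{SecZero} to the exact zero. Section \ref{SecNum} lists a few numerical values, and Section \ref{SecConcl} states what remains open. Two technical lemmas are proved in the Annex. Our main statements are Theorem \ref{ThmLaw} (the $a^6$ law), Theorem \ref{ThmZero} (exact cancellation) and Proposition \ref{PropGeneric} (genericity of its assumption).

\section{The $a^6$ law}\label{SecLaw}

\subsection{Setting}

We take $\hbar=1$ and $Mm/(M+m)=1/2$, and we write $\sigma=\sin\theta$, $c=\cos\theta$ with $\theta\in(0,\pi/2)$. Let $x_1,x_2\in\R^3$ be the positions of the fermions relative to the third particle, and let $P$ be the operator which exchanges them. The Hamiltonian is
\[
H=H_0+U(x_1)+U(x_2),\qquad H_0=-\Delta_{x_1}-\Delta_{x_2}-2\sigma\nabla_{x_1}\cdot\nabla_{x_2}.
\]
In the variables $x=x_1$, $y=x_2-\sigma x_1$, we have $H_0=-\Delta_x-c^2\Delta_y$. The potential $U$ belongs to the space $\mathcal{U}$ of real, radial, bounded functions supported in a ball $B$ centred at $0$, with the sup norm.

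We call $V\in\mathcal{U}$ \textit{critical} if $-\Delta+V\ge0$ and if $(-\Delta+V)\varphi=0$ has a nonzero solution which tends to zero at infinity. This is the situation in which the first bound state is about to appear. We fix a critical $V$ and take $U$ close to $V$.

Set $\mathfrak{h}=L^2(B)$, with inner product antilinear in the first variable. Let $R(k)$ be the operator on $\mathfrak{h}$ with kernel $e^{-k|x-x'|}/(4\pi|x-x'|)$, and define
\[
D_U(k)=(\Id+R(k)U)^{-1},\qquad t_U(k)=UD_U(k).
\]
For $\Re k>0$, one has $t_U(k)=U-U(-\Delta+U+k^2)^{-1}U$. The scattering length is $a=\langle1,t_U(0)1\rangle/(4\pi)$. The next lemma is classical (compare \cite{KS}); its proof is recalled in the Annex.

\begin{lemma}\label{LemTwo}
The function $\varphi$ is unique up to a factor and can be normalised by $\int V\varphi=1$. It is then real and radial, equal to $-1/(4\pi|x|)$ outside $B$, and $\int V\varphi^2=-\|\nabla\varphi\|^2$. Near $V$, there is a real analytic function
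\begin{equation}\label{kappa}
\kappa(U)=-4\pi\int(U-V)\varphi^2+O(\|U-V\|^2)
\end{equation}
such that, for $k\ne\kappa$ in the closed sector $|\arg k|\le\pi/4$,
\begin{equation}\label{pole}
D_U(k)=\frac{Q_U}{\kappa-k}+E_U(k),\qquad Q_V=4\pi|\varphi\rangle\langle V\varphi|.
\end{equation}
Here $Q_U$, $E_U(k)$ are bounded and continuous in $(U,k)$, and analytic near $(V,0)$. If $\kappa=0$, then $U$ is critical. If $\kappa>0$, then $-\kappa^2$ is the only negative eigenvalue of $-\Delta+U$, and it is simple. With $\varphi_U$ the negative normalised eigenfunction and $\chi:=U\varphi_U/\sqrt{8\pi\kappa}$, we have $UQ_U=4\pi|\chi\rangle\langle\chi|$. Moreover $\chi\to V\varphi$ and $a\kappa\to1$ as $U\to V$.
\end{lemma}

Assume $\kappa>0$ and set $\rho:=\kappa/c$. This is the relative momentum of the atom and the molecule at total energy zero. The antisymmetric incident waves at zero energy are the components of the vector $\Psi^0=x_1-x_2$. For $\eps>0$, the resolvent $(H-i\eps)^{-1}$ is bounded on polynomially weighted $L^2$ spaces, as one sees by conjugating with a slowly varying weight. We may thus introduce the Lippmann--Schwinger state $\Psi_\eps=-i\eps(H-i\eps)^{-1}\Psi^0$. The \textit{recombination amplitude} $A\in\C$ and the \textit{recombination coefficient} $K$ are defined by
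\begin{equation}\label{defK}
A\,\frac{p}{|p|}=\lim_{\eps\downarrow0}\iint e^{-ip\cdot y}\,\varphi_U(x)\,U(x_2)\,\Psi_\eps\,dx\,dy\quad\mbox{for }|p|=\rho,\qquad K=\frac{\rho\,|A|^2}{3\pi c^2}.
\end{equation}
The integral converges because $\varphi_U(x_1)U(x_2)$ decays exponentially, and it is parallel to $p$ by rotation invariance. The existence of the limit is part of what we prove. The formula for $K$ is the golden rule for one component of $\Psi^0$, summed over the two possible molecules. In a gas with densities $n_M$, $n_m$, where the fermions have mean kinetic energy $\bar\epsilon$, it corresponds to $KM\bar\epsilon\,n_M^2n_m$ events per unit volume and time. With this normalisation, (\ref{Petrov}) coincides with \cite[(11)--(12)]{Petrov}.

\subsection{Reduction to an integral equation}

From now on, $\sigma$ stays in a compact subset of $(0,1)$, $U$ is close to $V$, $0\le\rho\le1/4$ and $0\le\eps\le\rho^2$. The constants $C$ do not depend on these parameters. We take the Fourier transform in $y$ and work with functions $g:\R^3\to\mathfrak{h}^3$ which are \textit{covariant}, that is $g(Op)(Ox)=O\,g(p)(x)$ for all $O\in O(3)$. With $e_p(x)=e^{ip\cdot x}$ and $k_q=(c^2|q|^2-i\eps)^{1/2}$, set
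\begin{equation}\label{defT}
\T g(p)=\int_{\R^3}\G(p,q)\,t_U(k_q)\,g(q)\,dq,\qquad
\G(p,q)=\frac{1}{(2\pi)^3}\,\frac{|e_{q+\sigma p}\rangle\langle e_{p+\sigma q}|}{|p|^2+|q|^2+2\sigma p\cdot q-i\eps}.
\end{equation}
Observe that $\G$ is the kernel of $1_B(x)P(H_0-i\eps)^{-1}1_B(x)$, and that $\T$ preserves covariance. For $\eps=0<\rho$, the factor $1/(\kappa-k_q)$ in (\ref{pole}) stands for its limit $-1/(c(|q|-\rho-i0))$.

To describe the source term, let $\eps>0$ and
\[
\psi^0=y\,f_0(x)-(1-\sigma)f_1(x),\qquad f_0=(-\Delta+U-i\eps)^{-1}U,\quad f_1=(-\Delta+U-i\eps)^{-1}(xU).
\]
Then $(H_0+U(x)-i\eps)\psi^0=-U(x)\Psi^0$. Put $Z=8\pi i\sigma a\rho^{-3}$. The Fourier transform in $y$ of $P\psi^0$ is $Zv^0$, where
\begin{equation}\label{defv0}
Zv^0(p)(x)=e^{i\sigma p\cdot x}\Big((x-i\sigma\nabla_p)\frac{\langle e_p,t_U(k_0)1\rangle}{|p|^2-i\eps}-(1-\sigma)\frac{\langle e_p,t_U(k_0)x\rangle}{|p|^2-i\eps}\Big).
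\end{equation}
This formula also makes sense for $\eps=0<\rho$. The Faddeev equation is $v=v^0+\T v$. We write $v^j=\T^jv^0$. In $\T v^0$, the integration over the direction of $q$ is performed first.

Fix $\gamma\in(0,1)$. We use the notation $|g|_1(p)=|g(p)|+|p|\,|\nabla g(p)|$ and $\|g\|_>=\|g\|_{L^2(|p|>1)}$. Let $X$ be the Banach space of covariant functions which are $C^1$ on $\{0<|p|\le1\}$ and satisfy
\[
\|g\|_X:=\sup_{0<|p|\le1}\frac{|g|_1(p)}{\omega(p)}+\|g\|_><\infty,\qquad \omega(p):=\frac{(|p|+\rho)^\gamma}{|p|}.
\]
The norm depends on $\rho$. A sequence converges \textit{locally} if it converges for $\|\cdot\|_>$ and in $C^1$ on compact subsets of $\{0<|p|\le1\}$. The following estimates are proved in the Annex. Pointwise bounds refer to momenta of modulus at most $1$.

\begin{lemma}\label{LemEst}
(i) Let $0<\nu<2$. If $|g|_1(q)\le(|q|+\rho)|q|^{-\nu-1}$ and $\|g\|_>\le1$, then $|\T g|_1(p)\le C|p|^{-\nu}$ and $\|\T g\|_>\le C$. The region $|q|>1$ contributes at most $C$ to $|\T g|_1(p)$. A region $r_1<|q|<r_2\le1$ with $r_1,r_2\notin(\rho/2,2\rho)$ contributes at most
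\begin{equation}\label{shell}
C\int_{r_1}^{r_2}\frac{s^{1-\nu}}{|p|^2+s^2}\,ds.
\end{equation}
This applies to the unit ball of $X$, with $\nu=1-\gamma$.

(ii) Let $\eps=0$ and $(U_j,\sigma_j)\to(V,\sigma)$, and denote by $\T_j$ the corresponding operators. If $\|g_j\|_X\le1$, then a subsequence of $\T_jg_j$ converges locally. If in addition $g_j\to g$ locally, the limit is $\T g$, computed for $(V,\sigma)$.

(iii) If $\rho>0$, then $|v^1|_1(p)\le C\rho^2|p|^{-2}$ and $\|v^1\|_>\le C\rho^2$. For $j=2,3$ and each $\nu\in[1,2)$, we have $|v^j|_1(p)\le C\rho^\nu|p|^{-\nu}$ and $\|v^j\|_>\le C\rho^\nu$.

(iv) For fixed $U$ with $\kappa>0$, the operator $\T$ is compact on $X$ and norm continuous in $(\sigma,\eps)$. The functions $v^0,v^1,v^2$ are continuous in $(\sigma,\eps)$ for local convergence, and $v^3$ is continuous in $X$.
\end{lemma}

For a covariant $g$, we define $b(g)\in\C$ by $\langle\chi,g(p)\rangle=b(g)\,p/|p|$ on the sphere $|p|=\rho$.

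\begin{proposition}\label{PropAmp}
Assume that $\kappa>0$ and that $\Id-\T$ is invertible on $X$ for $\eps=0$. Set
\begin{equation}\label{defv}
v=v^0+v^1+v^2+(\Id-\T)^{-1}v^3.
\end{equation}
Then the limit in (\ref{defK}) exists and, with $v$ taken at $\eps=0$,
\begin{equation}\label{Kb}
K=\frac{512\pi^2}{3}\,\sigma^2c^3\,a^2\kappa^{-4}\,|b(v)|^2.
\end{equation}
Moreover, $b(v)$ is continuous in $\sigma$ as long as $\Id-\T$ is invertible.
\end{proposition}
\begin{proof}
By Lemma \ref{LemEst}(iv), formula (\ref{defv}) defines a solution of $v=v^0+\T v$ for small $\eps\ge0$, which is locally continuous in $(\sigma,\eps)$. Let $\eps>0$. Then $\G$ and $v^0$ are bounded, so $v$ is bounded near $0$ and belongs to $L^2$. Let $\psi-\psi^0$ be the image under $(H_0-i\eps)^{-1}$ of the function whose Fourier transform in $y$ is $Z\,t_U(k_p)v(p)$. The Faddeev equation says that $Zv$ is the transform of $1_B(x)P\psi$. Hence
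\[
(H_0+U(x)-i\eps)\psi=-U(x)(\Psi^0-P\psi).
\]
For $\Psi=\Psi^0+\psi-P\psi$, this gives $(H_0-i\eps)\psi=-U(x_1)\Psi$ and $(H_0-i\eps)P\psi=U(x_2)\Psi$. Therefore $(H-i\eps)\Psi=-i\eps\Psi^0$. Since $\Psi$ lies in a polynomially weighted $L^2$ space, $\Psi=\Psi_\eps$.

We substitute $(H_0-i\eps)P\psi$ for $U(x_2)\Psi_\eps$ and integrate by parts. For $|p|=\rho$, the integral in (\ref{defK}) becomes
\[
-Z\langle U\varphi_U,v(p)\rangle-i\eps\int_{\R^3}\varphi_U(x)\,\widehat{P\psi}(x,p)\,dx.
\]
The function $\widehat{P\psi}$ is given for all $x\in\R^3$ by the expression of $Z(v^0+\T v)$. Taking absolute values in (\ref{defT}) shows that it is $O((1+|x|)|\ln\eps|)$ near the sphere. The last term thus tends to zero, and $A=-\sqrt{8\pi\kappa}\,Z\,b(v)$. This yields (\ref{Kb}).
\end{proof}

In the rest of Sections \ref{SecLaw} and \ref{SecZero}, we take $\eps=0$.

\subsection{The limit problem}

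At small momenta, (\ref{defT}) will reduce to the equation of Skorniakov and Ter-Martirosian \cite{STM} with angular momentum one. Its kernel is
\[
L(r)=-\frac1{\pi c}\int_{-1}^1\frac{t\,dt}{r+r^{-1}+2\sigma t}=\frac{4\sigma}{\pi c}\int_0^1\frac{t^2\,dt}{(r+r^{-1})^2-4\sigma^2t^2},
\]
and we write $(L*w)(r)=\int_0^\infty L(r/s)w(s)\,ds/s$. The function $L$ is positive and $L(1/r)=L(r)$. All the $(r\partial_r)^jL$ are $O(\min(r^2,r^{-2}))$. For $|\Re z|<2$, set
\begin{equation}\label{defLambda}
\Lambda_\sigma(z):=1-\int_0^\infty L(r)\,r^{z}\,\frac{dr}{r}=1-\frac{1}{c\,\sigma^2\sin(\pi z/2)}\int_0^\theta\sin s\,\sin(zs)\,ds.
\end{equation}
The second expression follows from $\int_0^\infty r^z(r^2+2r\cos\alpha+1)^{-1}dr=\pi\sin(z\alpha)/(\sin\alpha\,\sin\pi z)$ and analytic continuation.

The function $\Lambda=\Lambda_\sigma$ is even, and decreasing on $[0,2)$. Since $L$ increases with $\sigma$, for each $s\in[0,1]$ the number $\Lambda_\sigma(s)$ decreases strictly from $1$ to $-\infty$ as $\sigma$ runs over $(0,1)$. We call $\sigma_s$ its zero. Thus $\sigma_1<\sigma_{1/2}<\sigma_0$, and these values correspond to $M/m\approx8.619$, $12.313$ and $13.607$.

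We say that $\gamma\in(0,1)$ is \textit{admissible} if $\Lambda_\sigma(\gamma)>0$. Such a $\gamma$ exists when $\sigma<\sigma_0$, and one can take $\gamma>1/2$ when $\sigma<\sigma_{1/2}$. For admissible $\gamma$ and $|s|\le\gamma$, convolution by $L$ is a strict contraction for the norm $\sup r^{-s}|u(r)|$. Moreover $|1-\Lambda(z)|\le1-\Lambda(\gamma)<1$ for $|\Re z|\le\gamma$, so $\ln\Lambda$ is holomorphic and rapidly decaying in this strip. The number
\[
\delta(\sigma):=-\frac12\int_\R\ln\Lambda_\sigma(it)\,dt
\]
is real and continuous in $\sigma<\sigma_0$.

The next lemma contains Petrov's solution in the form that we need. Its proof uses a difference equation in the Mellin variable, as is done for bosons in \cite{MGE}.

\begin{lemma}\label{LemLimit}
Let $\gamma$ be admissible and $\alpha,\tau\in\C$. Assume that $u\in C^1(0,\infty)$ is $O(1/r)$ at $0$, is $O(r^\gamma)$ at infinity, and solves
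\[
u=\frac{\alpha}{r}+L*w,\qquad w:=\frac{r\,u}{r-1-i0}+\tau\,\boldsymbol{\delta}_1,
\]
where $\boldsymbol{\delta}_1$ is the Dirac mass at $r=1$. Then
\begin{equation}\label{limitformula}
e^{-i\delta}\big(\tau+2\pi i\,u(1)\big)-e^{i\delta}\tau=2\pi i\,\alpha\sqrt{\Lambda(0)}.
\end{equation}
If $\alpha=\tau=0$, then $u=0$.
\end{lemma}
\begin{proof}
Near $0$, the function $w$ is bounded, and so is $L*w$. Hence $w=-\alpha+O(r)$. At infinity, put $\beta=\min(\gamma,1-\gamma)$ and $u_\infty=u1_{r\ge2}$. On $[2,\infty)$, we have
\[
u_\infty-L*u_\infty=\alpha/r+L*(w-u_\infty)=O(r^{\gamma-1}).
\]
The Neumann series of this equation converges for both weights $r^\gamma$ and $r^{-\beta}$. Consequently $u$ and $w$ are $O(r^{-\beta})$.

The transform $W(z)=\int_0^\infty w\,r^{-z-1}dr$ is thus holomorphic for $-\beta<\Re z<0$. It extends to $-\beta<\Re z<1$ with at most a simple pole at $0$, of residue $\alpha$. For $0<\Re z<1$, the extension equals $\int_0^\infty(w+\alpha)r^{-z-1}dr$. Since $u=(1-1/r)w$, the equation reads $w-(w+\alpha)/r=L*w$, that is
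\[
W(z+1)=\Lambda(z)W(z),\qquad-\beta<\Re z<0.
\]
By the Riemann--Lebesgue lemma, only the singularity at $r=1$ matters for large $|\Im z|$. Uniformly in closed substrips, $W\to\tau$ as $\Im z\to+\infty$ and $W\to\tau+2\pi i\,u(1)$ as $\Im z\to-\infty$.

For $|s|\le\gamma$ and $s<\Re z<s+1$, define
\[
h(z)=\frac1{2i}\int_{s-i\infty}^{s+i\infty}\ln\Lambda(\zeta)\,\cot\pi(\zeta-z)\,d\zeta.
\]
These expressions define one holomorphic function in $-\gamma<\Re z<1+\gamma$. The residue theorem gives $h(z+1)-h(z)=\ln\Lambda(z)$, and the parity of $\Lambda$ gives $h(1-z)=-h(z)$. Hence $e^{-h(0)}=\sqrt{\Lambda(0)}$. By dominated convergence, $h\to\mp i\delta$ as $\Im z\to\pm\infty$.

It follows that $We^{-h}$ extends to a $1$-periodic meromorphic function. We integrate it over the boundary of a tall rectangle with vertical sides $\Re z=-\beta/2$ and $\Re z=1-\beta/2$. The vertical sides cancel and we obtain (\ref{limitformula}). If $\alpha=\tau=0$, this function is entire, bounded, and tends to $0$ as $\Im z\to+\infty$. Then $W=0$, so $u=0$.
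\end{proof}

\subsection{Asymptotic analysis of the Faddeev equation}

Let $(U_j,\sigma_j)\to(V,\sigma)$; here and below, $j$ is a large integer index. Consider scales $r_j\to0$ of one of two types: either $r_j=\rho_j$, and we set $\ell=1$, or $\rho_j/r_j\to0$, and we set $\ell=0$. We say that $(g_j)$ has \textit{profile} $u$ if
\[
r_j^{1-\gamma}g_j(r_j\xi)\longrightarrow u(|\xi|)\,\frac{\xi}{|\xi|^2}\qquad\mbox{in }C^1_{\rm loc}(\R^3\setminus\{0\};\mathfrak{h}^3),
\]
the limit being constant in $x$.

\begin{lemma}\label{LemScale}
If $\|g_j\|_X$ is bounded, a subsequence of $(\T_jg_j)$ has a profile. If moreover $(g_j)$ has profile $u$, then $(\T_jg_j)$ has profile $L*\big(ru/(r-\ell-i0)\big)$.
\end{lemma}
\begin{proof}
Let $\xi$ stay in a compact subset of $\R^3\setminus\{0\}$. By Lemma \ref{LemEst}(i), the regions $|q|<r_j/N$ and $|q|>Nr_j$ contribute $O(N^{-1-\gamma}+N^{\gamma-1}+r_j^{1-\gamma})$ to the $C^1$ norm of $r_j^{1-\gamma}\T_jg_j(r_j\xi)$. In the remaining annulus, put $q=r_j\eta$. The exponentials in $\G$ tend to $1$, with their derivatives in $(\xi,\eta)$. By (\ref{pole}) and $\int V\varphi=1$, the rescaled kernel tends to
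\[
-\frac{1}{2\pi^2c}\;\frac{|1\rangle\langle V\varphi|}{(|\xi|^2+|\eta|^2+2\sigma\xi\cdot\eta)\,(|\eta|-\ell-i0)},
\]
in norm as an operator from $C^1$ to $C^2$. The Arzel\`a--Ascoli theorem gives compactness. Every limit is constant in $x$, so covariance forces the stated form. Integration over the direction of $\eta$ produces the kernel $L$, and it remains to let $N\to\infty$.
\end{proof}

Denote by $\N$ the kernel of $\Id-\T$ in $X$ for $U=V$, so that $\rho=0$. We call the pair $(V,\sigma)$ \textit{regular} if $\N=\{0\}$ for some admissible $\gamma$. This does not depend on the ball $B$, because $t_V$ only involves the support of $V$.

\begin{proposition}\label{PropCompact}
Let $\gamma$ be admissible for $\sigma$, and let $(U_j,\sigma_j)\to(V,\sigma)$ with $\kappa(U_j)\ge0$. If $\|g_j\|_X=1$ and $\|g_j-\T_jg_j\|_X\to0$, then a subsequence of $(g_j)$ converges locally to a nonzero element of $\N$.
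\end{proposition}
\begin{proof}
By Lemma \ref{LemEst}(ii), a subsequence converges locally to some $n\in\N$. Suppose $n=0$. Then there are points $p_j\to0$ such that $|g_j|_1(p_j)\ge\omega(p_j)/2$. Lemma \ref{LemEst}(i) gives $|g_j|_1(p)\le C|p|^{\gamma-1}+o(1)\,\omega(p)$, so $\rho_j/|p_j|$ is bounded. We may assume that this ratio converges. We choose $r_j=|p_j|$ if its limit is zero, and $r_j=\rho_j$ otherwise.

By Lemma \ref{LemScale}, a subsequence of $(g_j)$ has a profile $u$, which is nonzero by the choice of $p_j$. It satisfies $|u|\le C(r+\ell)^\gamma$ and $u=L*(ru/(r-\ell-i0))$. For $\ell=0$, this contradicts the contraction property of $L$. For $\ell=1$, it contradicts Lemma \ref{LemLimit}.
\end{proof}

To deal with the case $\N\ne\{0\}$, we use the following identities. Write $\tilde g(p)=D_U(c|p|)g(p)$, with the same prescription at the pole as before. For $n\in\N$, the function $\tilde n$ is computed with $U=V$.

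\begin{lemma}\label{LemGreen}
Let $\gamma>1/2$ and $n\in\N$. For $Y\in\mathcal{U}$, set $J_Y(n)=\int\langle\tilde n,Y\tilde n\rangle\,dp$.

(i) If $n\ne0$, then $J_V(n)<0$.

(ii) For $U$ near $V$ with $\kappa\ge0$, the same $\sigma$, and $g\in X$,
\begin{equation}\label{Green}
\int\langle\tilde n,(U-V)\tilde g\rangle\,dp=-\int\langle V\tilde n,g-\T g\rangle\,dp.
\end{equation}

(iii) If $U_j\to V$, $Y_j\to Y$, $\|g_j\|_X\le1$ and $g_j\to n$ locally, then $\int\langle\tilde n,Y_j\tilde g_j\rangle\,dp\to J_Y(n)$.
\end{lemma}
\begin{proof}
(i) By (\ref{pole}), $|\tilde n|_1(p)\le C|p|^{\gamma-2}$ near $0$, so $\tilde n\in L^2$. Let $F$ be the function on $\R^6$ whose Fourier transform in $y$ is $V\tilde n$. Since $R(c|p|)$ is uniformly bounded, $H_0^{-1/2}F\in L^2$. Set
\begin{equation}\label{Psin}
\Psi_n=(P-1)H_0^{-1}F.
\end{equation}
We have $n=\T n$ and $\tilde n=n-R(c|p|)V\tilde n$. This means that $\tilde n$ is the transform of $1_B(x)\Psi_n$. Therefore $F=V(x)\Psi_n$ and
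\[
(2\pi)^{-3}J_V(n)=\langle F,(P-1)H_0^{-1}F\rangle=-\tfrac12\|H_0^{1/2}\Psi_n\|^2.
\]
If this vanishes, then $\Psi_n=0$, whence $\tilde n=0$ and $n=0$.

(ii) Since $\G(p,q)^*=\G(q,p)$ and $n=\T n$ for the potential $V$, we have $\int\langle V\tilde n,\T g\rangle=\int\langle n,U\tilde g\rangle$. The exchange of integrals is justified by (\ref{shell}), together with $L^2$ boundedness in the region $|p|,|q|>1$. Near $|q|=\rho$, the integral in $q$ is a continuous functional on $C^1$, which commutes with the integral in $p$. Next, insert $g=\tilde g+RU\tilde g$ and $n=\tilde n+RV\tilde n$. The first of these identities holds across the pole because $(\Id+R(\kappa)U)Q_U=0$. As $R$ is self-adjoint, we get $\langle V\tilde n,g\rangle-\langle n,U\tilde g\rangle=\langle\tilde n,(V-U)\tilde g\rangle$, and (\ref{Green}) follows.

(iii) For small $r>2\rho_j$, the region $|p|<r$ contributes $O(r^{2\gamma-1})$, by (\ref{tbound}) and (\ref{Plemelj}) in the Annex. Outside this region, we use local convergence.
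\end{proof}

\begin{remark}
The function (\ref{Psin}) is antisymmetric, belongs to $\dot H^1(\R^6)$ and solves $H\Psi_n=0$ with $U=V$. For $\sigma<\sigma_{1/2}$, the pair $(V,\sigma)$ is therefore regular whenever there is no such three-body state at zero energy.
\end{remark}

\begin{proposition}\label{PropStab}
Let $\gamma$ be admissible for $\sigma$.

(a) Assume $\gamma>1/2$. For $U=\lambda V$ with $\lambda>1$ close to $1$, the operator $\Id-\T$ is invertible, and
\[
\|(\Id-\T)^{-1}f\|_X\le C\big(\|f\|_X+\rho^{-1}[f]\big),\qquad[f]:=\int_{|p|\le1}|p|^{\gamma-2}|f(p)|\,dp+\|f\|_>.
\]

(b) Assume $\N=\{0\}$. Then $\Id-\T$ has a uniformly bounded inverse for all $(U,\sigma')$ near $(V,\sigma)$ with $\kappa(U)>0$.
\end{proposition}
\begin{proof}
Since $\T$ is compact, it is enough to prove the a priori estimates. Statement (b) is immediate from Proposition \ref{PropCompact}. If the estimate in (a) fails, there are $\lambda_j\downarrow1$ and $g_j$ of norm $1$ such that $f_j=g_j-\T_jg_j$ satisfies $\|f_j\|_X\to0$ and $[f_j]=o(\rho_j)$. By Proposition \ref{PropCompact}, we may assume that $g_j$ converges locally to some $n\in\N\setminus\{0\}$. Identity (\ref{Green}) gives
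\[
(\lambda_j-1)\Big|\int\langle\tilde n,V\tilde g_j\rangle\,dp\Big|\le C[f_j]=o(\rho_j).
\]
By (\ref{kappa}), $\rho_j/(\lambda_j-1)$ has a finite limit. Lemma \ref{LemGreen}(iii) then yields $J_V(n)=0$, in contradiction with Lemma \ref{LemGreen}(i).
\end{proof}

\subsection{Asymptotics of the recombination coefficient}

\begin{theorem}\label{ThmLaw}
Let $V$ be critical.

(a) Let $0<\sigma<\sigma_{1/2}$ and $U=\lambda V$. For $\lambda>1$ close to $1$, the limit in (\ref{defK}) exists, and
\[
K=\big(C(\sigma)+o(1)\big)\,a^6\qquad\mbox{as }\lambda\downarrow1,
\]
with $C(\sigma)$ given by (\ref{Petrov}). More precisely,
\begin{equation}\label{blimit}
b(v)\longrightarrow e^{i\delta(\sigma)}\sqrt{\Lambda_\sigma(0)}\;\Lambda_\sigma(1).
\end{equation}

(b) Let $0<\sigma<\sigma_0$ and assume that $(V,\sigma)$ is regular. Then the same conclusions hold as $U\to V$ with $\kappa(U)>0$, uniformly for mass parameters in a neighbourhood of $\sigma$.
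\end{theorem}
\begin{proof}
Choose $\gamma$ as in the corresponding part of Proposition \ref{PropStab}. Lemma \ref{LemEst}(iii) with $\nu=1$ gives $\|v^2\|_X+\|v^3\|_X\le C\rho^{1-\gamma}$. If $\gamma>1/2$, the choice $\nu=2-\gamma$ gives $[v^3]\le C\rho^{2-\gamma}$. In both cases, $g=(\Id-\T)^{-1}v^3$ satisfies $\|g\|_X\le C\rho^{1-\gamma}$.

Take any sequence of parameters as in the statement, with convergent mass parameter, and use the scale $r_j=\rho_j$. Since $g=\T(v^2+g)$, Lemma \ref{LemScale} shows that $\rho^{\gamma-1}g$ has a profile along a subsequence. This profile is $O((1+r)^\gamma)$. By (\ref{v0exp}), $\rho^{\gamma-1}v^0$ has profile $r^{-2}$. The passage to the limit in Lemma \ref{LemScale} also applies to $\T v^0$ and $\T v^1$. Indeed, the integrals in the proof of Lemma \ref{LemEst}(iii) show that the regions $|q|<\rho/N$ and $|q|>N\rho$ contribute $O(1/N+\rho)$ to $v^1(\rho\xi)$ and $v^2(\rho\xi)$.

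Thus $\rho^{\gamma-1}v$ has a profile $u$ such that $u-r^{-2}=O(1/r)$ at $0$, $u=O(r^\gamma)$ at infinity, and
\[
u=r^{-2}+L*\frac{ru}{r-1-i0}.
\]
Put $u_1=u-r^{-2}+r^{-1}$. Since $r(r^{-2}-r^{-1})/(r-1)=-1/r$, we find
\[
u_1=\frac{\Lambda(1)}{r}+L*\frac{ru_1}{r-1-i0}.
\]
Lemma \ref{LemLimit} with $\alpha=\Lambda(1)$ and $\tau=0$ gives $u(1)=u_1(1)=e^{i\delta}\sqrt{\Lambda(0)}\,\Lambda(1)$. As $\langle\chi,1\rangle\to1$, we have $b(v)\to u(1)$. The sequence was arbitrary, so (\ref{blimit}) holds, with the stated uniformity. We conclude with (\ref{Kb}) and $a\kappa\to1$.
\end{proof}

\section{Exact cancellation}\label{SecZero}

The limit in (\ref{blimit}) crosses the origin at $\sigma=\sigma_1$. By itself, this only shows that $K/a^6$ is small there. We now prove that the curve $\sigma\mapsto b(v)$ meets the origin for finite $a$.

\subsection{The phase of the amplitude}

\begin{proposition}\label{PropPhase}
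In the setting of Theorem \ref{ThmLaw}(b), there is a number $S=S(U,\sigma)$ such that
\begin{equation}\label{phase}
b(v)=S\,\overline{b(v)},
\end{equation}
and $S\to e^{2i\delta(\sigma)}$ as $U\to V$, with the same uniformity in the mass parameter.
\end{proposition}
\begin{proof}
Set $g^*(p)=-\overline{g(-p)}$, so that $b(g^*)=\overline{b(g)}$. Since $Z$ is purely imaginary, (\ref{defv0}) gives $(v^0)^*=v^0$. Moreover $(\T g)^*=\T^-g^*$, where $\T^-$ is defined like $\T$ with $+i0$ in place of $-i0$. The jump formula and Lemma \ref{LemTwo} yield
\[
(\T-\T^-)g=2\pi i\,b(g)\,f,\qquad f(p):=-\frac{4\pi}{c}\int_{|q|=\rho}\G(p,q)\chi\,\frac{q}{|q|}\,dS(q).
\]
We have $|f|_1(p)\le C\rho^2/(|p|^2+\rho^2)$ and $\|f\|_>\le C\rho^2$. Hence $\|f\|_X\le C\rho^{1-\gamma}$. Define
\[
e=(\Id-\T)^{-1}f,\qquad S=1+2\pi i\,b(e).
\]
This is the elastic atom--molecule scattering coefficient at energy zero.

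The difference $d=v-v^*$ belongs to $X$, because $v^0$ cancels and $v^1-(v^1)^*$ is a multiple of $f$. From $v=v^0+\T v$ and $v^*=v^0+\T^-v^*$, we get $d-\T d=2\pi i\,\overline{b(v)}\,f$. Thus $d=2\pi i\,\overline{b(v)}\,e$, and applying $b$ gives (\ref{phase}).

At the scale $\rho$, the function $\rho^{\gamma-1}f$ has profile $L=L*\boldsymbol{\delta}_1$. By Proposition \ref{PropStab}(b) and Lemma \ref{LemScale}, $\rho^{\gamma-1}e$ has a profile $u$ along subsequences, which satisfies the assumptions of Lemma \ref{LemLimit} with $\alpha=0$ and $\tau=1$. Therefore $S\to1+2\pi i\,u(1)=e^{2i\delta}$.
\end{proof}

\subsection{Most critical potentials are regular}

\begin{proposition}\label{PropGeneric}
Let $\sigma=\sigma_1$. The critical potentials $V$ such that $(V,\sigma_1)$ is regular form a relatively open subset of the critical potentials in $\mathcal{U}$. Every critical potential is a uniform limit of such potentials, supported in a fixed larger ball.
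\end{proposition}
\begin{proof}
Openness follows from Proposition \ref{PropCompact}. For density, take $\gamma=3/4$, which is admissible, and a critical $V$ with $\N\ne\{0\}$. There is $c_0>0$ such that
\begin{equation}\label{coercive}
J_V(n)\le-c_0\|n\|_X^2\qquad\mbox{for all }n\in\N.
\end{equation}
Otherwise, Proposition \ref{PropCompact} with $U_j=V$ and dominated convergence would give $n\ne0$ with $J_V(n)=0$.

Let $F$ and $\Psi_n$ be as in (\ref{Psin}). The full Fourier transform of $F$ at $(k,p)$ is bounded by $C|\tilde n(p)|$. The fractional Hardy inequality $\||x|^{-1/3}\phi\|\le C\|(-\Delta)^{1/6}\phi\|$ in $L^2(\R^3)$ therefore gives
\[
\iint\frac{|\Psi_n|^2}{|x|^{2/3}}\,dx\,dy\le C\|H_0^{-5/6}F\|^2\le C\iint\frac{|\tilde n(p)|^2\,dk\,dp}{(|k|^2+c^2|p|^2)^{5/3}}\le C\int\frac{|\tilde n(p)|^2}{|p|^{1/3}}\,dp\le C\|n\|_X^2.
\]
In the last step, we used $|\tilde n(p)|^2\le C\|n\|_X^2|p|^{-5/2}$ for $|p|\le1$. For large $N$, set
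\[
Y=V+4\pi\|\nabla\varphi\|^2N^{-1}1_{N\le|x|\le2N}.
\]
Then $\int Y\varphi^2=0$ by Lemma \ref{LemTwo}. The second term of $Y$ contributes at most $CN^{-1/3}\|n\|_X^2$ to $\iint Y(x)|\Psi_n|^2$. By (\ref{coercive}), we can fix $N$ so that this integral is negative for all $n\in\N\setminus\{0\}$. We enlarge $B$ so that it contains the support of $Y$. The functions $\Psi_n$ are unchanged, and now $J_Y(n)<0$ on $\N\setminus\{0\}$.

By (\ref{kappa}) and the implicit function theorem, there are potentials $U_s=V+sY+O(s^2)V$ with $\kappa(U_s)=0$. They are critical. Suppose that $(U_{s_j},\sigma_1)$ is not regular for some sequence $s_j\downarrow0$. Then there are $g_j$ of norm $1$ with $g_j=\T_jg_j$, and a subsequence converges locally to some $n\in\N\setminus\{0\}$. Dividing (\ref{Green}) by $s_j$ and using Lemma \ref{LemGreen}(iii), we obtain $J_Y(n)=0$, a contradiction. Hence $(U_s,\sigma_1)$ is regular for all small $s>0$.
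\end{proof}

\subsection{Existence of a loss-free mass ratio}

\begin{theorem}\label{ThmZero}
Let $V$ be critical and assume that $(V,\sigma_1)$ is regular. For every $\eta>0$, there is a neighbourhood of $V$ in $\mathcal{U}$ with the following property. For each $U$ in this neighbourhood such that $-\Delta+U$ has a negative eigenvalue, there is $\sigma(U)\in(\sigma_1-\eta,\sigma_1+\eta)$ for which
\[
K=0.
\]
In particular, this holds for $U=\lambda V$ and all $\lambda>1$ close enough to $1$.
\end{theorem}
\begin{proof}
Decrease $\eta$ so that Theorem \ref{ThmLaw}(b) and Proposition \ref{PropPhase} hold uniformly on $I=[\sigma_1-\eta,\sigma_1+\eta]$. For $U$ close to $V$ with $\kappa(U)>0$, the function $\zeta(\sigma)=e^{-i\delta(\sigma)}b(v)$ is continuous on $I$, by Proposition \ref{PropAmp}. By (\ref{blimit}), its real part is positive at $\sigma_1-\eta$ and negative at $\sigma_1+\eta$. So $\Re\zeta=0$ at some interior point. There $\bar\zeta=-\zeta$, and (\ref{phase}) becomes
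\[
(1+Se^{-2i\delta})\,\zeta=0.
\]
The first factor tends to $2$ uniformly on $I$ as $U\to V$. Hence $\zeta=0$ at that point, and $K=0$ by (\ref{Kb}).
\end{proof}

\section{Numerical values}\label{SecNum}

From (\ref{defLambda}), we obtain
\[
\Lambda_\sigma(0)=1-\frac{2(\sigma-c\,\theta)}{\pi c\,\sigma^2},\qquad\Lambda_\sigma(1)=1-\frac{\theta-c\,\sigma}{2c\,\sigma^2}.
\]
The table evaluates these formulas for equal masses, for potassium--lithium and for chromium--lithium. All three ratios are in the range of Theorem \ref{ThmLaw}(a).
\begin{center}
\begin{tabular}{c|ccc}
$M/m$&$\Lambda_\sigma(0)$&$\Lambda_\sigma(1)$&$C(\sigma)$\\\hline
$1$&$0.863$&$0.791$&$147.6$\\
$6.64$&$0.407$&$0.166$&$1.72$\\
$8.8$&$0.269$&$-0.0144$&$0.0065$
\end{tabular}
\end{center}
The first line agrees with the constant $148$ in \cite{Petrov}. The last two show the change of sign behind Theorem \ref{ThmZero}. No numerical value is used in the proofs.

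\section{Conclusion}\label{SecConcl}

For finite-range potentials with one weakly bound state, Petrov's formula is the true asymptotic law for $M/m<12.31$. Generically, its zero near $8.62$ is the limit of exact zeros at finite scattering length.

Several points are not settled here. Between $12.31$ and $13.6$, our proof of the law needs the pair $(V,\sigma)$ to be regular. We have not shown that $\sigma(U)$ is unique, nor that it exists near the exceptional potentials excluded from Theorem \ref{ThmZero}. As in \cite{Petrov}, we define $K$ from the zero-energy state and omit the interaction between the identical fermions, so corrections at positive collision energy are not estimated. Finally, deeply bound molecules would open further exit channels. One real parameter should then no longer suffice to cancel the total rate, and it would be interesting to know whether additional parameters can do so.

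\section{Annex}

\subsection{Proof of Lemma \ref{LemTwo}}

A solution which tends to zero is $O(1/|x|)$ and minimises the nonnegative form $\int|\nabla\phi|^2+V|\phi|^2$ on $\dot H^1(\R^3)$. If it is real, its modulus is also a minimiser, hence a solution. By Harnack's inequality, it does not vanish. This gives uniqueness and radial symmetry. Outside $B$, $\varphi$ is then a nonzero multiple of $1/|x|$, and Green's formula gives the first assertions.

The Fredholm operator $\Id+R(0)V$ has kernel $\C\varphi$, and its adjoint has kernel $\C V\varphi$. The family $\Id+R(k)U$ is analytic, with $R'(0)=-|1\rangle\langle1|/(4\pi)$. Its Schur complement with respect to these two lines is the scalar
\[
d(U,k)=-\int(U-V)\varphi^2-\frac{k}{4\pi}+O(\|U-V\|^2+|k|^2),
\]
which is real for real $k$. The implicit function theorem gives its simple zero (\ref{kappa}), and the Schur formula gives (\ref{pole}) near $k=0$. Elsewhere in the sector, $\Id+R(k)V$ is invertible because $-\Delta+V\ge0$, and $\|R(k)\|\le|k|^{-2}$. So the inverse stays bounded for $U$ near $V$. The statements on the spectrum follow from the Birman--Schwinger principle. For $\kappa>0$, comparing residues in $t_U=U-U(-\Delta+U+k^2)^{-1}U$ gives $UQ_U=|U\varphi_U\rangle\langle U\varphi_U|/(2\kappa)$. The limits of $\chi$ and $a\kappa$ follow from $Q_U\to Q_V$, the sign being fixed by $\int U\varphi_U=-\kappa^2\int\varphi_U>0$.\qed

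\subsection{Proof of Lemma \ref{LemEst}}

The denominator of $\G$ has modulus at least $(1-\sigma)(|p|^2+|q|^2)$. Hence
\begin{equation}\label{Gbound}
|p|^j|q|^l\,\|\nabla_p^j\nabla_q^l\G(p,q)\|\le\frac{C}{|p|^2+|q|^2},\qquad j\le2,\ l\le1,
\end{equation}
provided that $p$ stays bounded if $j>0$, and $q$ stays bounded if $l>0$. Let $\Sigma=\{\rho/2\le|q|\le2\rho\}$. From (\ref{pole}) and $(k_q-\kappa)^{-1}=(k_q+\kappa)/(c^2(|q|^2-\rho^2)-i\eps)$, we get
\begin{equation}\label{tbound}
\|D_U(k_q)\|\le C\Big(1+\frac1{|q|+\rho}\Big),\qquad q\notin\Sigma.
\end{equation}
On $\Sigma$, we rescale by $\rho$ and subtract the value of the numerator on the sphere $|q|=\rho$. This gives the Plemelj bound
\begin{equation}\label{Plemelj}
\Big|\int_\Sigma\frac{\phi(q)}{\kappa-k_q}\,dq\Big|\le C\rho^2\sup_\Sigma|\phi|_1.
\end{equation}
The same subtraction shows that, for fixed $U$, this functional on $C^1$ is norm continuous in $(\sigma,\eps)$ up to $\eps=0$. Finally, $\G$ is the compression of $P$ times a Fourier multiplier. By Plancherel's theorem, its restriction to $\max(|p|,|q|)>N$ has norm at most $CN^{-2}$ on $L^2$.

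(i) Estimate (\ref{shell}) follows from (\ref{Gbound})--(\ref{Plemelj}). It also bounds the contribution to $|p|^2|\nabla^2\T g|$ for bounded $p$, and to $|\T g|$ for all $p$. The integral over $(0,1)$ is $O(|p|^{-\nu})$ for $|p|\le1$ and $O(|p|^{-2})$ for $|p|>1$. For the region $|q|>1$, we use the Cauchy--Schwarz inequality if $|p|\le1$, and the $L^2$ bound if $|p|>1$. The last assertion holds because $\omega(q)\le(|q|+\rho)|q|^{\gamma-2}$.

(ii) The same estimates show that the part of $\T$ where $\max(|p|,|q|)>N$ has norm $O(N^{-1/2})$ on $X$. On compact sets of nonzero $p$, the remaining part of $\T g$ is bounded in $C^2$, with values in $C^1(\overline B)^3$. Compactness follows from the Arzel\`a--Ascoli theorem. For $r>2\rho_j$, the region $|q|<r$ contributes $O(r^{1+\gamma})$ locally. On $r\le|q|\le N$, the kernels converge by Lemma \ref{LemTwo}. This identifies the limit.

(iii) Since $\|t_U(k_0)\|\le C/\rho\le Ca$, formula (\ref{defv0}) gives
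\begin{equation}\label{v0exp}
v^0(q)=\rho^3\,\frac{\langle1,t_U(k_0)1\rangle}{4\pi a}\,\frac{q}{(|q|^2-i\eps)^2}+O(\rho^3|q|^{-2}).
\end{equation}
For $|q|\le1$, the remainder is also bounded in this way for $|\cdot|_1$. In $\T v^0$, the region $|q|>1$ contributes $O(\rho^3)$, and the region $\rho/2\le|q|\le1$ contributes at most
\[
C\int_{\rho/2}^1\frac{\rho^3\,ds}{s^2(|p|^2+s^2)}\le\frac{C\rho^2}{|p|^2}.
\]
On $|q|<\rho/2$, the first term of (\ref{v0exp}) is odd in $q$ while $t_U(k_q)$ is even. For that term, we may replace $\G$ by its odd part in $q$, and
\[
\|\G(p,q)-\G(p,-q)\|\le\frac{C|q|}{|p|^2+|q|^2}+\frac{C|p|\,|q|}{(|p|^2+|q|^2)^2}.
\]
For $|p|\le1$, this bound is preserved by $|p|\nabla_p$. Including the remainder of (\ref{v0exp}), this region contributes at most
\[
C\rho^2\int_0^{\rho/2}\Big(\frac1{|p|^2+s^2}+\frac{|p|}{(|p|^2+s^2)^2}\Big)ds\le\frac{C\rho^2}{|p|^2}.
\]
This proves the bounds on $v^1$. For $1\le\nu<2$, we have $\rho^2|q|^{-2}\le\rho^\nu(|q|+\rho)|q|^{-\nu-1}$. Two applications of (i) give the bounds on $v^2$ and $v^3$.

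(iv) By (i), $|\T g|_1(p)/\omega(p)\le C(|p|/\rho)^\gamma\|g\|_X$. Small values of $p$ are thus uniformly negligible in the norm of $X$, and the argument of (ii) gives compactness. After discarding small and large momenta, norm continuity follows from that of $\G$, of $E_U$ and of the functional in (\ref{Plemelj}). The functions $v^0,v^1,v^2,v^3$ are locally continuous by dominated convergence in the estimates of (iii). Since $v^3=\T v^2$ with $v^2$ bounded in $X$, small values of $p$ are again negligible, and $v^3$ is continuous in $X$.\qed

\end{document}
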